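\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wand}{\mathrel{-\!\!\ast}}
\newcommand{\emp}{\mathsf{Emp}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}

\title{The Logic of Bunched Implications Is Incomplete for Its Resource Semantics, and Cannot Be Finitely Completed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intended models of the logic of bunched implications (BI), and of the separation logics built on it, are partial commutative monoids of resources. We show that BI is incomplete for these models, contrary to published claims. A short sequent without $\bot$ holds in every ordered partial monoid, but is not derivable in BI, in affine BI, or in Boolean BI.

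We also take the syntactic model used in semantic cut elimination and remove the closure operator from its connectives. The result is a resource model. It proves completeness for a large class of sequents and isolates the one case in which the argument breaks.

We then show that the gap cannot be closed by finitely many axioms, or even by infinitely many axioms in a bounded number of variables together with any set of simple structural rules. This holds for partial and for total monoids, for separation algebras with any combination of the usual separation properties, and for heaps with real-valued permissions. In particular, propositional abstract separation logic is not finitely axiomatizable.
\end{abstract}

\section{Introduction}

The logic of bunched implications~\cite{op} combines the intuitionistic connectives with a separating conjunction $\ast$, its unit $\emp$, and its adjoint $\wand$. It was introduced together with a \emph{resource semantics}~\cite{op,poy}, in which worlds are elements of an ordered commutative monoid. A resource satisfies $\varphi\ast\psi$ if it lies above a product of a $\varphi$-resource and a $\psi$-resource. It satisfies $\varphi\vee\psi$ if it satisfies one of the disjuncts. When the product is allowed to be partial, these models include heaps and the separation algebras on which program logics are based~\cite{coy,dha}.

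In this paper we ask whether the proof rules of BI derive everything that is true of resources and, if they do not, whether the missing laws can be supplied.

\paragraph{What is known about completeness?}
BI is complete for more liberal models, in which disjunction is interpreted by covers~\cite{poy} or a product may have several values~\cite{docherty}. For total monoids completeness fails because of $\bot$~\cite{poy}. This was thought to be the only obstacle. Completeness was stated for total monoids without $\bot$ in~\cite{pym}, and for partial monoids with the full language in~\cite{gmp}. The latter paper also stated that BI is decidable, which has now been refuted~\cite{gjkr}. Undecidability, however, says nothing about completeness.

Boolean BI is known to be incomplete for partial monoids~\cite{lg}, and its formulas cannot define that class of models~\cite{bv}. Complete systems for abstract separation logic have therefore used nominals~\cite{bv} or labels~\cite{hcgt}. An undefinable class can still have a finitely axiomatizable logic. To our knowledge, it has remained open whether the logic of separation algebras has a finite axiomatization in its own language.

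\paragraph{A semantic approach.}
Our partial completeness theorem adapts Frumin's proof of cut elimination for BI~\cite{frumin}, which follows Okada~\cite{okada} and Galatos and Jipsen~\cite{gj}. That proof interprets formulas as sets of contexts that are closed under a certain closure operator. Contexts form a monoid, so the closure operator is what separates this universal model from a resource model. We determine how much of the proof survives without it, and give a counterexample in the case that does not survive. To rule out extensions of BI, we combine Frumin's treatment of structural rules with colouring arguments from the theory of relation algebras.

\subsection{Contributions and outline}

We prove three results.
\begin{enumerate}
\item BI is complete for resource semantics on \emph{tame} sequents. Roughly, these are the sequents in which no implication used as a hypothesis concludes with a disjunction (Theorem~\ref{thm:tame}).
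\item A single disjunction of that kind makes BI incomplete, for partial and total monoids alike (Theorem~\ref{thm:incomplete}).
\item No extension of BI by simple structural rules and by axioms in boundedly many variables captures resource semantics. The same holds for the standard classes of separation algebras (Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}).
\end{enumerate}
Section~\ref{sec:idea} explains the idea. Sections~\ref{sec:calculus} and~\ref{sec:semantics} fix the calculus and its semantics. Section~\ref{sec:model} constructs the syntactic model, and Section~\ref{sec:incomplete} gives the counterexample. Section~\ref{sec:ext} treats extensions of the calculus, and Section~\ref{sec:sl} treats smaller classes of models. Sections~\ref{sec:related} and~\ref{sec:conclusion} cover related work and remaining questions.

\section{Removing the closure operator}\label{sec:idea}

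We first describe the argument informally. Write $\pr{\varphi}$ for the set of contexts that prove $\varphi$, and $\cl(X)$ for the intersection of all the sets $\pr{\varphi}$ containing $X$. Semantic cut elimination rests on Okada's property
\[
\varphi\in\Sem{\varphi}\subseteq\pr{\varphi}.
\]
It turns a semantic inclusion $\Sem{\varphi}\subseteq\Sem{\psi}$ into a derivation of $\varphi\vdash\psi$. To obtain the property, one puts $\Sem{\varphi\vee\psi}=\cl(\Sem{\varphi}\cup\Sem{\psi})$.

In a resource model we have to use the plain union. The left half of Okada's property then fails, because the context $p\vee q$ proves neither disjunct. But the weaker statement $\varphi\in\cl(\Sem{\varphi})$ is enough to extract a derivation, and it is preserved by $\vee$, $\wedge$ and $\ast$.

The difficulty is a hypothesis such as $a\wand(p\vee q)$. A resource $x$ satisfying it determines a disjunct at $xy$ for \emph{all} compatible $a$-resources $y$ at once. Given three such resources, two of $xy_1,xy_2,xy_3$ receive the same disjunct. A derivation instead makes its case distinctions inside a tree of hypotheses, where the three overlapping products cannot all be subtrees without copying $x$. This suggests a countermodel in which the choices can be made for any two of the $y_i$, but not for all three.

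To defeat additional axioms we make the inconsistency visible only with many propositional variables. To defeat additional structural rules we use a second feature of Frumin's proof: a rule with a linear conclusion needs to be checked only on the generators of the model.

\section{Sequent calculus for BI}\label{sec:calculus}

Formulas are built from atoms and the constants $\top,\bot,\emp$ by $\wedge,\vee,\to,\ast,\wand$. Implications associate to the right. \emph{Bunches} are given by
\[
\Delta ::= \varphi\mid\varnothing_m\mid\varnothing_a\mid(\Delta,\Delta)\mid(\Delta;\Delta),
\]
modulo the commutative monoid laws for the comma with unit $\varnothing_m$ and for the semicolon with unit $\varnothing_a$. We write $\Gamma(-)$ for a bunch with a hole. The rules are the following.
\begin{gather*}
\varphi\vdash\varphi\qquad
\frac{\Delta\vdash\varphi\quad\Gamma(\varphi)\vdash\chi}{\Gamma(\Delta)\vdash\chi}\qquad
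\frac{\Gamma(\Delta)\vdash\chi}{\Gamma(\Delta;\Theta)\vdash\chi}\qquad
\frac{\Gamma(\Delta;\Delta)\vdash\chi}{\Gamma(\Delta)\vdash\chi}
\\[1ex]
\Gamma(\bot)\vdash\chi\qquad
\frac{\Delta\vdash\varphi_i}{\Delta\vdash\varphi_1\vee\varphi_2}\qquad
\frac{\Gamma(\varphi)\vdash\chi\quad\Gamma(\psi)\vdash\chi}{\Gamma(\varphi\vee\psi)\vdash\chi}
\\[1ex]
\varnothing_m\vdash\emp\qquad
\frac{\Gamma(\varnothing_m)\vdash\chi}{\Gamma(\emp)\vdash\chi}\qquad
\frac{\Delta\vdash\varphi\quad\Theta\vdash\psi}{\Delta,\Theta\vdash\varphi\ast\psi}\qquad
\frac{\Gamma(\varphi,\psi)\vdash\chi}{\Gamma(\varphi\ast\psi)\vdash\chi}
\\[1ex]
\frac{\Delta,\varphi\vdash\psi}{\Delta\vdash\varphi\wand\psi}\qquad
\frac{\Delta\vdash\varphi\quad\Gamma(\psi)\vdash\chi}{\Gamma(\Delta,\varphi\wand\psi)\vdash\chi}
\end{gather*}
Each rule in the last two lines also has an additive copy, with the semicolon, $\varnothing_a$, $\top$, $\wedge$, $\to$ in place of the comma, $\varnothing_m$, $\emp$, $\ast$, $\wand$. We use cut freely.

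Let $\Delta^*$ be the formula obtained by reading the structure of $\Delta$ as the corresponding connectives. Then $\Delta\vdash\Delta^*$, and $\Gamma(\Delta)\vdash\chi$ is derivable exactly when $\Gamma(\Delta^*)\vdash\chi$ is. It follows that
\begin{equation}\label{eq:res}
\Delta,\Theta\vdash\chi\iff\Theta\vdash\Delta^*\wand\chi,
\qquad
\Delta;\Theta\vdash\chi\iff\Theta\vdash\Delta^*\to\chi.
\end{equation}

An \emph{axiom} is a sequent $\varphi\vdash\psi$. For a set $\mathcal{A}$ of axioms, $\mathrm{BI}+\mathcal{A}$ is the calculus with all their substitution instances added. \emph{Affine BI} adds $p\ast q\vdash p$, and \emph{Boolean BI} adds $\top\vdash p\vee(p\to\bot)$.

\section{Semantics for BI}\label{sec:semantics}

\subsection{BI algebras from frames}

A \emph{BI algebra} is a Heyting algebra with a commutative monoid structure $(\ast,\emp)$ and an operation $\wand$ such that $a\ast b\le c$ iff $a\le b\wand c$. It \emph{validates} $\varphi\vdash\psi$ if the value of $\varphi$ is below the value of $\psi$ under every valuation. We use the standard soundness theorem, proved by induction on derivations (see, e.g.,~\cite{frumin}): a BI algebra that validates $\mathcal{A}$ validates every sequent $\varphi\vdash\psi$ derivable in $\mathrm{BI}+\mathcal{A}$.

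\begin{definition}
A \emph{frame} is a set $W$ with an element $e$ and a map $\circ:W\times W\to\pset(W)$ whose extension to sets, $X\circ Y=\bigcup_{x\in X,\,y\in Y}x\circ y$, is commutative and associative with unit $\{e\}$.
\end{definition}

For a frame $W$, the Boolean algebra $\pset(W)$ is a BI algebra with
\[
\emp=\{e\},\qquad X\ast Y=X\circ Y,\qquad X\wand Y=\{w\mid\{w\}\circ X\subseteq Y\}.
\]

\subsection{Resource monoids}

\begin{definition}
A \emph{resource monoid} is a partial commutative monoid $(M,\cdot,e)$ with a preorder $\le$ such that, if $x\le y$ and $yz$ is defined, then $xz$ is defined and $xz\le yz$. It is \emph{total} if all products are defined, and \emph{discrete} if $\le$ is equality.
\end{definition}

As usual, associativity means that if one of $(xy)z$ and $x(yz)$ is defined, then both are and they agree. A valuation assigns an upward closed set to each atom. Forcing treats $\top,\bot,\wedge,\vee$ pointwise, and
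\begin{align*}
m\Vdash\emp&\iff e\le m,\\
m\Vdash\varphi\ast\psi&\iff xy\le m\text{ for some }x\Vdash\varphi\text{ and }y\Vdash\psi,\\
m\Vdash\varphi\wand\psi&\iff mx\Vdash\psi\text{ whenever }x\Vdash\varphi\text{ and }mx\text{ is defined},\\
m\Vdash\varphi\to\psi&\iff x\Vdash\psi\text{ whenever }x\Vdash\varphi\text{ and }m\le x.
\end{align*}
Every formula is forced on an upward closed set. A sequent $\varphi\vdash\psi$ is \emph{valid in $M$} if, under every valuation, each element forcing $\varphi$ forces $\psi$. It is \emph{resource-valid} if it is valid in all resource monoids. The upward closed subsets of $M$ form a BI algebra, so derivable sequents are resource-valid.

A discrete resource monoid is a frame in which products have at most one value. Validity in it is validity in the algebra $\pset(M)$.

\section{Completeness via a syntactic model}\label{sec:model}

\subsection{The monoid of consistent bunches}

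Call a bunch \emph{consistent} if it does not derive $\bot$, and let $M$ be the set of consistent bunches. The product of $\Delta$ and $\Theta$ is $(\Delta,\Theta)$ when that bunch is consistent, and is undefined otherwise. The unit is $\varnothing_m$. We put $\Delta\le\Theta$ if $\Theta\vdash\Delta^*$.

A bunch with an inconsistent sub-bunch is inconsistent, so the product is associative. If $\Theta\vdash\Delta^*$, then $\Theta,\Lambda\vdash(\Delta,\Lambda)^*$, so consistency of $(\Theta,\Lambda)$ implies that of $(\Delta,\Lambda)$. Hence $M$ is a resource monoid. Let $\Delta$ force an atom $a$ if $\Delta\vdash a$.

On the set of all bunches, define
\begin{align*}
\pr{\varphi}&=\{\Delta\mid\Delta\vdash\varphi\},\\
\cl(X)&=\bigcap\{\pr{\chi}\mid X\subseteq\pr{\chi}\},\\
\Sem{\varphi}&=\{\Delta\in M\mid\Delta\Vdash\varphi\}\cup\pr{\bot}.
\end{align*}
The set $\Sem{\varphi}$ is \emph{persistent}: if it contains $\Delta$ and $\Theta\vdash\Delta^*$, then it contains $\Theta$. For atoms and constants we have $\Sem{\varphi}=\pr{\varphi}$. The connectives $\wedge$ and $\vee$ are interpreted by intersection and union. The other forcing clauses become
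\begin{align*}
\Sem{\varphi\ast\psi}&=\{\Delta\mid\Delta\vdash(\Theta_1,\Theta_2)^*\text{ for some }\Theta_1\in\Sem{\varphi},\ \Theta_2\in\Sem{\psi}\},\\
\Sem{\varphi\wand\psi}&=\{\Delta\mid(\Delta,\Theta)\in\Sem{\psi}\text{ for all }\Theta\in\Sem{\varphi}\},\\
\Sem{\varphi\to\psi}&=\{\Delta\mid(\Delta;\Theta)\in\Sem{\psi}\text{ for all }\Theta\in\Sem{\varphi}\}.
\end{align*}
For the last equation, use persistence: the bunch $(\Delta;\Theta)$ derives both $\Delta^*$ and $\Theta^*$, and $\Theta$ derives $(\Delta;\Theta)^*$ when $\Delta\le\Theta$.

The closure operator appears in none of these clauses. We need only the following form of its strength.

\begin{lemma}\label{lem:strength}
Let $\varphi\in\cl(X)$. If $\Delta,\Theta\vdash\chi$ for all $\Theta\in X$, then $\Delta,\varphi\vdash\chi$. The same holds for the semicolon.
\end{lemma}
\begin{proof}
By~\eqref{eq:res} we have $X\subseteq\pr{\Delta^*\wand\chi}$. Hence $\varphi\vdash\Delta^*\wand\chi$, and we apply~\eqref{eq:res} again. For the semicolon use $\to$.
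\end{proof}

\subsection{Fundamental property of the model}

\begin{definition}
Let $b$ range over atoms and constants, and define three classes of formulas:
\begin{align*}
H&::=b\mid H\wedge H\mid H\ast H\mid R\to H\mid R\wand H,\\
L&::=H\mid L\wedge L\mid L\vee L\mid L\ast L,\\
R&::=b\mid R\wedge R\mid R\vee R\mid R\ast R\mid L\to R\mid L\wand R.
\end{align*}
A sequent is \emph{tame} if it has the form $L\vdash R$.
\end{definition}

The class $H$ is a variant of the hereditary Harrop formulas. Every sequent without $\vee$ is tame, and so is every sequent without implications.

\begin{lemma}\label{lem:okada}
For formulas of the respective classes,
\[
\text{\upshape(i)}\ \ H\in\Sem{H},\qquad
\text{\upshape(ii)}\ \ L\in\cl(\Sem{L}),\qquad
\text{\upshape(iii)}\ \ \Sem{R}\subseteq\pr{R}.
\]
\end{lemma}
\begin{proof}
By simultaneous induction on the three grammars. Atoms and constants are immediate.

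\emph{Part (i).} The formula $H_1\wedge H_2$ derives each $H_i$, so it belongs to each $\Sem{H_i}$ by persistence. For $H_1\ast H_2$ take $\Theta_i=H_i$ in the clause for $\ast$. For $R\wand H$, let $\Theta\in\Sem{R}$. Then $\Theta\vdash R$ by (iii), so the bunch $(R\wand H,\Theta)$ derives $H$. It belongs to $\Sem{H}$ by (i) and persistence. The case $R\to H$ is the same with a semicolon.

\emph{Part (ii).} If $L$ is in the class $H$, use (i). Otherwise suppose that $\Sem{L}\subseteq\pr{\chi}$. We must derive $L\vdash\chi$. If $L=L_1\vee L_2$, the induction hypothesis gives $L_i\vdash\chi$ for both $i$. If $L=L_1\ast L_2$, then $\Theta_1,\Theta_2\vdash\chi$ for all $\Theta_i\in\Sem{L_i}$, and two applications of Lemma~\ref{lem:strength} give $L_1,L_2\vdash\chi$. If $L=L_1\wedge L_2$, then $(\Theta_1;\Theta_2)\in\Sem{L}$ for all $\Theta_i\in\Sem{L_i}$ by persistence, and we obtain $L_1;L_2\vdash\chi$ in the same way. In each case a left rule finishes the derivation.

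\emph{Part (iii).} The cases $\wedge$, $\vee$ and $\ast$ follow from the right rules, contraction and cut. If $\Delta\in\Sem{L\wand R}$, then $\Delta,\Theta\vdash R$ for all $\Theta\in\Sem{L}$ by (iii). By (ii) and Lemma~\ref{lem:strength} we get $\Delta,L\vdash R$, and so $\Delta\vdash L\wand R$. The case $L\to R$ is the same with a semicolon.
\end{proof}

\begin{theorem}\label{thm:tame}
A tame sequent is derivable in BI if and only if it is resource-valid.
\end{theorem}
\begin{proof}
One direction is soundness. If $L\vdash R$ is valid in $M$, then $\Sem{L}\subseteq\Sem{R}\subseteq\pr{R}$, and hence $L\in\cl(\Sem{L})\subseteq\pr{R}$.
\end{proof}

\paragraph{Overview.}
The grammar for $H$ lacks exactly one clause, the one for disjunction. A counterexample to completeness must therefore contain a disjunction in the conclusion of an implication that is used as a hypothesis. We now show that one such occurrence suffices.

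\section{Incompleteness}\label{sec:incomplete}

Take atoms $a_1,a_2,a_3,p,q$, and put
\[
\rho=\bigvee_{c\in\{p,q\}}\ \bigvee_{\{i,j,l\}=\{1,2,3\}}\bigl((c\ast a_i)\wedge(c\ast a_j)\bigr)\ast a_l .
\]
The \emph{pigeonhole sequent} is
\begin{equation}\label{eq:php}
(a_1\vee a_2\vee a_3)\wand(p\vee q)\ \vdash\ a_1\wand a_2\wand a_3\wand\rho .
\end{equation}
Only the subformula $p\vee q$ prevents it from being tame.

\begin{lemma}\label{lem:phpvalid}
The sequent~\eqref{eq:php} is resource-valid.
\end{lemma}
\begin{proof}
Let $x$ force the antecedent, let $y_i\Vdash a_i$, and suppose that $xy_1y_2y_3$ is defined. Then all its subproducts are defined, and each $xy_i$ forces $p$ or $q$. So there are $i\ne j$ and $c\in\{p,q\}$ such that $xy_i$ and $xy_j$ both force $c$. The element $(xy_j)y_i=(xy_i)y_j$ forces both $c\ast a_i$ and $c\ast a_j$. Multiplying by the remaining $y_l$ gives $xy_1y_2y_3\Vdash\rho$.
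\end{proof}

This proof uses nothing about the order except reflexivity. It is therefore unaffected by the choice of compatibility condition between the order and the partial product.

\subsection{A finite countermodel}

We define a frame $W_0$ with 22 worlds of two disjoint kinds. The \emph{plain} worlds are the subsets of $\{1,2,3\}$. The \emph{marked} worlds are the injective partial maps from $\{1,2,3\}$ to $\{p,q\}$, together with one further world $\omega$, for which we set $\dom\omega=\{1,2,3\}$. We write $\varepsilon$ for the empty map.

For marked worlds, write $f\sqsubseteq g$ if $g=\omega$, or if both are maps and $g$ extends $f$. For plain $S,T$ and marked $f$, put
\begin{align*}
S\circ T&=\{S\cup T\}&&\text{if }S\cap T=\emptyset,\\
f\circ S=S\circ f&=\{g\text{ marked}\mid f\sqsubseteq g,\ \dom g=\dom f\cup S\}&&\text{if }\dom f\cap S=\emptyset.
\end{align*}
All other products are empty. The unit is the plain world $\emptyset$.

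\begin{lemma}
$W_0$ is a frame.
\end{lemma}
\begin{proof}
Commutativity and the unit law are immediate. Associativity is clear for three plain worlds, and a product with two marked factors is empty under every bracketing. By commutativity, it remains to prove $(f\circ S)\circ T=f\circ(S\circ T)$.

Both sides are empty unless $\dom f$, $S$ and $T$ are pairwise disjoint, so assume that they are. The inclusion from left to right follows from transitivity of $\sqsubseteq$. For the converse, given $g$ on the right, we need a marked $h$ with $f\sqsubseteq h\sqsubseteq g$ and $\dom h=\dom f\cup S$. If $T=\emptyset$, take $h=g$. If $g$ is a map, take its restriction. Otherwise $g=\omega$ and $\dom f\cup S$ has at most two elements, so $f$ extends to an injective map $h$ on that set.
\end{proof}

\begin{theorem}\label{thm:incomplete}
The sequent~\eqref{eq:php} is resource-valid, but it is not derivable in BI, in Boolean BI, or in affine BI.
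\end{theorem}
\begin{proof}
Validity is Lemma~\ref{lem:phpvalid}.

\emph{BI and Boolean BI.} In $\pset(W_0)$, let $a_i$ hold exactly at the plain world $\{i\}$. Let $c\in\{p,q\}$ hold exactly at the maps with a one-element domain and value $c$. Then $\varepsilon$ satisfies the antecedent of~\eqref{eq:php}. Since $\omega\in\varepsilon\circ\{1\}\circ\{2\}\circ\{3\}$, it suffices to show that $\rho$ fails at $\omega$. The value of $c\ast a_i$ is
\[
D_{c,i}=\{g\mid\dom g=\{i,j\}\text{ and }g(j)=c\text{ for some }j\ne i\}.
\]
For $i\ne j$, a member of $D_{c,i}\cap D_{c,j}$ would be an injective map with $g(i)=g(j)=c$. These intersections are therefore empty, and so is the value of $\rho$.

\emph{Affine BI.} Consider the closure operator $\overline X=X\circ W_0$. Its closed sets are stable under arbitrary unions and intersections, so they form a Heyting algebra. If $Y$ is closed, then so are $X\circ Y$ and $X\wand Y$, by associativity. The closed sets thus form a BI algebra with unit $W_0$, and it validates $p\ast q\vdash p$.

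Replace the value of each atom by its closure. By associativity, $\varepsilon$ still satisfies the antecedent, and $c\ast a_i$ has the value $\overline{D_{c,i}}$. Suppose that $\rho$ holds at $\omega$. Then $\omega\in u\circ v$, where $u\in\overline{D_{c,i}}\cap\overline{D_{c,j}}$ and $v$ satisfies $a_l$, for some $c$ and $\{i,j,l\}=\{1,2,3\}$. The world $u$ is marked, with $i,j\in\dom u$. So $v$ is plain and contains $l$, which forces $\dom u=\{i,j\}$. Members of $D_{c,i}$ and $D_{c,j}$ already have two-element domains, so $u\in D_{c,i}\cap D_{c,j}$. This is a contradiction.
\end{proof}

The sequent~\eqref{eq:php} contains no $\bot$, and total monoids are resource monoids. The theorem thus refutes both of the completeness statements mentioned in the introduction. It also shows that a labelled calculus which is complete for resource monoids must have proofs that cannot be translated into BI.

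\section{Extending the logic: axioms and simple structural rules}\label{sec:ext}

One could add~\eqref{eq:php} to BI and hope to regain completeness. In this section we show that much larger extensions still fail.

A \emph{simple structural rule}~\cite{frumin} has the form
\[
\frac{\Gamma(T_1[\vec\Delta])\vdash\chi\quad\cdots\quad\Gamma(T_m[\vec\Delta])\vdash\chi}{\Gamma(T[\vec\Delta])\vdash\chi},
\]
where $T,T_1,\dots,T_m$ are bunches over variables, and no variable occurs twice in $T$. Reading the variables as atoms, we associate with it the \emph{simple axiom}
\[
T^*\vdash T_1^*\vee\dots\vee T_m^*.
\]
The axiom yields the rule by cut and the left rules. The rule yields the axiom when $\chi$ is the displayed disjunction. So we may speak only of axioms.

\begin{definition}
A set of axioms is \emph{$k$-bounded} if each of its members is simple or contains at most $k$ distinct atoms.
\end{definition}

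Every finite set of axioms is $k$-bounded for some $k$. For each $k$ we will find a resource-valid sequent that no sound $k$-bounded extension derives. We require soundness only for the discrete monoid $\Rp$ of nonnegative reals under addition.

\subsection{Schur sequents}

For $n\ge1$, use Ramsey's theorem to choose $N$ such that every colouring of the pairs from $\{0,\dots,N\}$ with $n$ colours has a monochromatic triangle. Put $P=p_1\vee\dots\vee p_n$ and $A=P\wedge(P\wand P)$. The sequent $\sigma_n$ is
\[
\underbrace{A\ast\dots\ast A}_{N}\ \vdash\ \top\ast\bigvee_{c=1}^{n}\bigl(p_c\wedge(p_c\ast p_c)\bigr).
\]
Its validity is a form of Schur's theorem on monochromatic sums.

\begin{lemma}\label{lem:schur}
Every $\sigma_n$ is resource-valid.
\end{lemma}
\begin{proof}
Let $m$ force the antecedent. By the compatibility of the order with the product, there are $y_1,\dots,y_N$, each forcing $A$, whose product is defined and lies below $m$. For $i<j$ put $y_{ij}=y_{i+1}\cdots y_j$. Induction on $j-i$ shows that $y_{ij}\Vdash P$. Colour the pair $\{i,j\}$ by some $c$ with $y_{ij}\Vdash p_c$, and take a monochromatic triangle $i<j<l$ of colour $c$. Then $y_{il}=y_{ij}y_{jl}$ forces $p_c\wedge(p_c\ast p_c)$. The product of the remaining factors, possibly $e$, forces $\top$.
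\end{proof}

\subsection{Frames from graphs}

Fix $r\ge2$. Consider the graph with vertex set
\[
V=\{1,2,3\}\times\mathbb{N}\times\{1,\dots,r\},
\]
in which distinct vertices $(i,m,c)$ and $(i',m',c')$ are adjacent if $i\ne i'$ or $m=m'$. We call the first coordinate the \emph{layer}. Each layer is a disjoint union of infinitely many cliques of size $r$, and vertices in different layers are always adjacent.

Let $W_r=V\cup\{e\}$, where $e$ is a new element acting as the unit. For vertices $u,v$ put
\[
u\circ v=\{w\in V\mid\text{two of }u,v,w\text{ are adjacent}\}.
\]

\begin{lemma}\label{lem:graph}
$W_r$ is a frame, and $\pset(W_r)$ does not validate $\sigma_{3r}$.
\end{lemma}
\begin{proof}
Commutativity is clear, and so is associativity when a factor is $e$. Given vertices $u,v,w$, choose a vertex $z$ in a layer containing neither $u$ nor $w$. Then $z\in u\circ v$ and $z\circ w=V$. So every product of three vertices equals $V$, however it is bracketed.

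Interpret the $3r$ atoms of $\sigma_{3r}$ by the sets $\{i\}\times\mathbb{N}\times\{c\}$. They cover $V$, and $V\circ V=V$. Hence $P$, $A$ and the antecedent all have the value $V$. None of the chosen sets $X$ contains an edge, so $X\cap(X\circ X)=\emptyset$ for each of them. The value of the succedent is therefore empty.
\end{proof}

\subsection{Local representation in $\Rp$}

Although $\pset(W_r)$ refutes a resource-valid sequent, many of its subalgebras embed in the algebra of a resource monoid.

\begin{definition}
A family $\mathcal F$ of subsets of $W_r$ is \emph{coarse} if each layer contains two adjacent vertices that belong to exactly the same members of $\mathcal F$.
\end{definition}

\begin{lemma}\label{lem:rep}
A coarse family is contained in a subalgebra of $\pset(W_r)$ that embeds in the BI algebra $\pset(\Rp)$.
\end{lemma}
\begin{proof}
Let $G$ be the group of graph automorphisms that preserve each layer and each member of the family, acting trivially on $e$. Its elements are automorphisms of the frame. So the $G$-invariant subsets of $W_r$ form a subalgebra $\mathcal B$, which contains the family.

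Call the orbits of $G$ on $V$ \emph{colours}. Each colour lies within one layer. A triple $(X,Y,Z)$ of colours is \emph{allowed} if there are $u\in X$, $v\in Y$, $w\in Z$, two of which are adjacent. This condition is symmetric in $X,Y,Z$. Since $X\circ Y$ is invariant, it is equivalent to $Z\subseteq X\circ Y$.

In each layer, the transposition of the two vertices given by coarseness belongs to $G$. So each layer has a colour containing an edge. Given colours $X$ and $Y$, take such a colour $Z$ in a layer containing neither of them. Then
\begin{equation}\label{eq:flex}
(X,Z,U),\ (Y,Z,U)\text{ and }(Z,Z,U)\text{ are allowed for every colour }U.
\end{equation}

We construct a map $\kappa$ from the positive reals to the colours such that:
\begin{itemize}
\item[(a)] $(\kappa(x),\kappa(y),\kappa(x+y))$ is always allowed;
\item[(b)] if $(X,Y,\kappa(s))$ is allowed, then $\kappa(t)=X$ and $\kappa(s-t)=Y$ for some $0<t<s$;
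\item[(c)] if $(X,Y,\kappa(s))$ is allowed, then $\kappa(t)=X$ and $\kappa(s+t)=Y$ for some $t>0$.
\end{itemize}

\emph{Extension steps.} Suppose that $\kappa$ is defined and satisfies (a) on the positive part of a $\mathbb{Q}$-linear subspace $Q$ of $\mathbb{R}$. Let $t\notin Q$ be positive, and call the positive elements of $(Q+\mathbb{Q}t)\setminus Q$ \emph{new}. In an equation $x+y=z$ between positive elements of $Q+\mathbb{Q}t$, if one of the three positions holds a new element, then at least two do. We can therefore preserve (a) by giving all new elements one colour that contains an edge. Call this a \emph{default step}.

Suppose in addition that $s\in Q$, that $t<s$, and that $(X,Y,\kappa(s))$ is allowed. Let $t'$ be either $s-t$ or $s+t$. It is new and differs from $t$. In a \emph{witness step} we put $\kappa(t)=X$ and $\kappa(t')=Y$, and give all other new elements the colour $Z$ from~\eqref{eq:flex}.

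To check (a), take an equation $x+y=z$ involving new elements. If one of its new elements is neither $t$ nor $t'$, it has colour $Z$. Another position then has colour $X$, $Y$ or $Z$, and~\eqref{eq:flex} applies. Otherwise each new element in the equation has $t$-coefficient $\pm1$, so by parity exactly two positions are new. They hold different elements: $x=y$ would make $z$ new, and $x=z$ or $y=z$ contradicts positivity. So they hold $t$ and $t'$. The third element is whichever of $t+t'$ and $|t-t'|$ lies in $Q$, and that is $s$. The three colours are thus a permutation of $(X,Y,\kappa(s))$.

\emph{The colouring.} There are countably many colours, so there are $2^{\aleph_0}$ triples $(s,X,Y)$. Enumerate them in order type the cardinal $2^{\aleph_0}$. Start with $Q=\{0\}$, and take unions at limit stages. At the stage for $(s,X,Y)$, first add $s$ by a default step if it is missing. Then, if $(X,Y,\kappa(s))$ is allowed, perform one witness step for (b) and one for (c). At every stage $|Q|<2^{\aleph_0}$, so a number $t\in(0,s)\setminus Q$ is available. The resulting map satisfies (a)--(c).

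The map $\kappa$ takes every colour $X$ as a value: apply (c) with any $s$ and with a colour $Y$ from a layer other than that of $X$.

\emph{The embedding.} Put $\kappa(0)=\{e\}$, so that $\kappa$ maps $\Rp$ onto the set of orbits of $G$ on $W_r$. For $S\in\mathcal B$ let $h(S)=\{x\mid\kappa(x)\subseteq S\}$. This is an injective Boolean homomorphism with $h(\{e\})=\{0\}$. Conditions (a) and (b), together with the unit laws, give $h(S\circ T)=h(S)+h(T)$. Finally, with $X$ and $Y$ ranging over all orbits,
\begin{align*}
s\notin h(S)\wand h(T)
&\iff\kappa(t)\subseteq S\text{ and }\kappa(s+t)\not\subseteq T\text{ for some }t\ge0\\
&\iff Y\subseteq\kappa(s)\circ X\text{ for some }X\subseteq S\text{ and }Y\not\subseteq T\\
&\iff\kappa(s)\circ S\not\subseteq T\\
&\iff s\notin h(S\wand T).
\end{align*}
In the second equivalence, the forward direction follows from (a) and the unit laws. The backward direction follows from (c) if $s>0$ and $X\ne\{e\}$, from surjectivity if $s=0$, and by taking $t=0$ if $X=\{e\}$.
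\end{proof}

\subsection{Interpretation of the additional axioms}

\begin{lemma}\label{lem:axioms}
Let $r=2^k+1$. If an axiom is valid in $\Rp$, and is simple or has at most $k$ atoms, then $\pset(W_r)$ validates it.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rep}, the axiom holds in $\pset(W_r)$ whenever the values of its atoms form a coarse family. Any family of at most $k$ sets is coarse, because each clique has more than $2^k$ vertices. This settles the axioms with at most $k$ atoms.

For a simple axiom $T^*\vdash T_1^*\vee\dots\vee T_m^*$ we reduce to generators, as in~\cite{frumin}. Let its atoms have values $\vec X$, and let $w\in T^*(\vec X)$. No atom is repeated in $T$. By induction on $T$, we can therefore choose $w_j\in X_j$ for each atom occurring in $T$ so that $w\in T^*(\vec Y)$, where $Y_j=\{w_j\}$. For the atoms not occurring in $T$, put $Y_j=\emptyset$. The family $\vec Y$ is coarse, since each layer has a clique that misses all the $w_j$. Hence $w\in T_i^*(\vec Y)$ for some $i$, and $T_i^*(\vec Y)\subseteq T_i^*(\vec X)$ by monotonicity.
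\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal{A}$ be a $k$-bounded set of axioms, all valid in $\Rp$. Then $\mathrm{BI}+\mathcal{A}$ does not derive the resource-valid sequent $\sigma_{3(2^k+1)}$.
\end{theorem}
\begin{proof}
Let $r=2^k+1$. The algebra $\pset(W_r)$ validates $\mathcal{A}$ by Lemma~\ref{lem:axioms}, and refutes $\sigma_{3r}$ by Lemma~\ref{lem:graph}. The claim follows by soundness and Lemma~\ref{lem:schur}.
\end{proof}

Excluded middle has one atom and is valid in $\Rp$, so the theorem also covers extensions of Boolean BI.

\section{Restricting the models: separation logics}\label{sec:sl}

A \emph{separation algebra} is a cancellative discrete resource monoid~\cite{coy}. Further properties are commonly imposed~\cite{dha,bv}:
\begin{itemize}
\item \emph{indivisible unit}: $xy=e$ implies $x=e$;
\item \emph{disjointness}: $xx$ is defined only for $x=e$;
\item \emph{divisibility}: every $x\ne e$ is a product of two elements other than $e$;
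\item \emph{cross-split}: if $xy=zw$, then $x=ab$, $y=cd$, $z=ac$ and $w=bd$ for some $a,b,c,d$.
\end{itemize}
No combination of these restores finite axiomatizability. To see this, we relate such monoids to $\Rp$.

\begin{definition}
A discrete resource monoid $M$ is \emph{measured} if there is a map $\mu:M\to\Rp$ such that, for all $x,y\in M$ and $s,t\ge0$:
\begin{enumerate}
\item $\mu(x)=0$ iff $x=e$, and $\mu(xy)=\mu(x)+\mu(y)$ when $xy$ is defined;
\item if $\mu(x)=s+t$, then $x=uv$ for some $u,v$ with $\mu(u)=s$ and $\mu(v)=t$;
\item there is a $v$ with $\mu(v)=t$ for which $xv$ is defined.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:measured}
A sequent valid in some measured monoid is valid in $\Rp$.
\end{lemma}
\begin{proof}
By the third condition $\mu$ is onto, so $\mu^{-1}:\pset(\Rp)\to\pset(M)$ is a Boolean embedding. It preserves $\emp$ by the first condition, $\ast$ by the first two, and $\wand$ by the first and third.
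\end{proof}

We use three examples.
\begin{itemize}
\item The total monoid $\Rp$ is measured by the identity.
\item Finite unions of bounded real intervals $[s,t)$, under disjoint union, are measured by length. They form a separation algebra with all four properties above.
\item A \emph{permission heap} is a finite partial map from an infinite set of locations to pairs of a value and a real permission in $(0,1]$. Two heaps compose if, at each common location, their values agree and their permissions add up to at most $1$. The sum of all permissions is a measure: we split a heap by scaling its permissions, and extend it by using fresh locations.
\end{itemize}

\begin{corollary}\label{cor:classes}
Let $\mathcal K$ be a class of resource monoids that contains a measured monoid. There is no $k$ and no $k$-bounded set $\mathcal{A}$ such that $\mathrm{BI}+\mathcal{A}$ derives exactly the sequents valid in all members of $\mathcal K$. In particular, the logic of each of the following classes is not finitely axiomatizable:
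\begin{enumerate}
\item all resource monoids, or all total ones;
\item all discrete resource monoids, or all total discrete ones;
\item all separation algebras with any chosen subset of the four properties above;
\item the single monoid of permission heaps.
\end{enumerate}
\end{corollary}
\begin{proof}
The members of such a set $\mathcal{A}$ would be valid throughout $\mathcal K$, and hence in $\Rp$ by Lemma~\ref{lem:measured}. Theorem~\ref{thm:main} then gives an underivable sequent that is valid throughout $\mathcal K$. Each listed class contains one of the three examples.
\end{proof}

\section{Related work}\label{sec:related}

The two-sided property behind Lemma~\ref{lem:okada} is due to Okada~\cite{okada}. Galatos and Jipsen~\cite{gj} gave a semantic proof of cut elimination for BI. We follow Frumin's version~\cite{frumin}, from which we take the principal sets, the strength of the closure operator, and the reduction of linear terms to generators. Term models for BI without $\vee$ and $\bot$ are standard~\cite{poy}, and Theorem~\ref{thm:tame} extends that argument. The use of algebraic completions to show that structural rules cannot capture a logic was developed by Ciabattoni, Galatos and Terui~\cite{cgt}.

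The various semantics of BI are compared by Docherty~\cite{docherty} and by Gheorghiu and Pym~\cite{gp}. Galmiche, Marti and M\'ery~\cite{gmm} translate labelled proofs into bunched proofs under a tree condition on the labels. In relevance logic, Urquhart's semilattice semantics~\cite{urquhart} is well known to validate additional laws once disjunction is present, and contraction-free versions of it were studied in~\cite{gmu,mmgu}. Theorem~\ref{thm:incomplete} is a phenomenon of the same kind.

For Boolean BI, Larchey-Wendling and Galmiche~\cite{lg} separated the logics of frames, partial monoids and total monoids. Brotherston and Villard~\cite{bv} proved that several separation properties are undefinable. Neither result excludes a finite axiomatization. The closest predecessor of Theorem~\ref{thm:main} is Jipsen's theorem~\cite{jipsen} that the Boolean complex algebras of commutative semigroups generate a variety with no finite basis. Our result also covers the intuitionistic semantics and the separation properties, in the language with $\emp$ and $\wand$. It further excludes infinite axiomatizations by boundedly many variables and simple rules.

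The method of Section~\ref{sec:ext} owes much to algebraic logic. Monk~\cite{monk} used Ramsey's theorem to obstruct representations. J\'onsson~\cite{jonsson} excluded axiomatizations of representable relation algebras in finitely many variables, and Hodkinson~\cite{hodkinson} showed that this class is not closed under completions. Our frames $W_r$ adapt the three-layer graph algebras of Hirsch and Hodkinson~\cite{hh}. Unlike theirs, our frames have an indivisible unit, and their subalgebras are represented by sets of nonnegative reals.

\section{Conclusion and future work}\label{sec:conclusion}

The closure operator in the universal model of BI can be removed for tame sequents, but not in general. Resource monoids satisfy combinatorial laws that BI does not prove, and no finite list of sound axioms yields them all, even with the help of simple structural rules.

Two cases lie outside Corollary~\ref{cor:classes}. The first is ordinary finite heaps without permissions, which are not measured. The second is affine resource monoids, in which $e$ is the least element. Theorem~\ref{thm:incomplete} gives incompleteness in both cases, but our proof of non-finite axiomatizability does not apply to them. It would also be useful to enlarge the class of tame sequents, since it identifies entailments for which the rules of BI lose nothing compared with reasoning about arbitrary resource monoids.

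\end{document}
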